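\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rflow}{\textsc{Maximum Robust Flow}}
\newcommand{\robustval}{\operatorname{val_r}}

\title{A Short Hardness Proof for Robust Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\rflow} problem, flow is assigned to the paths of a network so that as much of it as possible survives the deletion of any $k$ arcs. Disser and Matuschke proved that finding an optimal flow is strongly NP-hard, even in networks with polynomially many paths.

We give a short, self-contained proof of their theorem. It combines the incidence graph of a \textsc{Clique} instance with a switch made of three arcs, and the way an optimal flow divides one unit at the switch reveals the answer. Every path of the network has at most three arcs, and only the capacities $1$ and $\infty$ occur.
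\end{abstract}

\section{Introduction}

When a link of a network fails, all traffic routed through it is interrupted. A planner who cannot reroute this traffic has to choose routes that limit the damage in advance. The {\rflow} problem models this task under the assumption that an adversary sees the routes and then deletes $k$ links. This paper gives a simpler proof that the problem is hard when $k$ belongs to the input. We first define the problem and review what is known about it.

\paragraph{Problem definition}
An instance consists of a digraph $G=(V,E)$, two nodes $s$ and $t$, capacities $u\in\mathbb{Z}_+^E$, and an integer $k$. Write $\mathcal{P}$ for the set of $s$-$t$-paths. A \emph{flow} is a vector $x\in\mathbb{R}_+^{\mathcal{P}}$ with $\sum_{P\ni a}x(P)\le u(a)$ for every arc $a$. A \emph{scenario} is a set $S$ of exactly $k$ arcs. A path \emph{survives} $S$ if it uses no arc of $S$, and is \emph{destroyed} otherwise. {\rflow} asks for a flow maximizing
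$$\robustval(x):=\min_{S\subseteq E,\;|S|=k}\ \sum_{P\in\mathcal{P}\,:\,P\cap S=\emptyset}x(P).$$

\paragraph{Related work}
Aneja, Chandrasekaran, and Nair~\cite{ACN} introduced the problem and solved the case $k=1$ in polynomial time. Disser and Matuschke~\cite{DM} found a gap in a hardness proof of Du and Chandrasekaran~\cite{DC} for $k=2$. They went on to prove strong NP-hardness for unbounded $k$, even when $|\mathcal{P}|$ is polynomial in the size of the network. This is the theorem we reprove.

More recently, Matuschke~\cite{M} established NP-hardness for every fixed $k\ge2$, as well as $\mathrm{P}^{\mathrm{NP}[\log]}$-hardness for unbounded $k$. His reductions pass through two intermediate problems, one with a restricted adversary and one with several commodities. These results do not bound the number of paths. For fixed $k$, no polynomial bound is possible unless $\mathrm{P}=\mathrm{NP}$, since the problem would then be a linear program of polynomial size.

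The task of the adversary is related to \textsc{Partial Vertex Cover}, in which a given number of vertices has to cover as many edges as possible. This problem was shown to be NP-hard in bipartite graphs by Apollonio and Simeone~\cite{AS}, by Joret and Vetta~\cite{JV}, and by Caskurlu and Subramani~\cite{CS}; see also~\cite{CMPS}.

\paragraph{Results and structure of this paper}
Section~\ref{sec:background} explains which ideas we take from earlier work and which steps of the original proof become unnecessary.

Section~\ref{sec:hardness} contains the complete proof and can be read on its own. It assumes only that \textsc{Clique} is NP-hard~\cite{K}. It shows hardness both of finding an optimal flow and of computing the optimal value. It also covers the restriction to capacities $1$ and $\infty$, for which~\cite{DM} uses a further transformation.

\section{Background}\label{sec:background}

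A flow does not come with its robust value, and this value is itself hard to compute. Hardness of the optimal value therefore does not immediately give hardness of finding an optimal flow. Disser and Matuschke~\cite{DM} deal with this by a reduction in two parts, and we follow their plan. The first part makes the adversary search for a clique. The second part leaves the planner a choice whose best outcome depends on whether that search succeeds.

In~\cite{DM}, the first part represents each vertex by two large groups of nodes, and it uses paths with very large flow to limit the adversary's options. The second part consists of $k$ parallel arcs and a four-node subnetwork, with capacities $\varepsilon$, $1$, and $1+\varepsilon$. It measures how many deletions the adversary has left over. The analysis first normalizes both the flow and the scenario, and then expresses the worst-case loss in terms of a densest subgraph of given order.

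For our first part we use the incidence graph of the input graph, with one pendant edge attached to each edge node. This graph and our choice of $k$ are those of Caskurlu and Subramani~\cite{CS}. Lemma~\ref{lem:scenarios} below is a version of their counting argument for networks, and a similar count appears in~\cite{JV}. We prove the lemma in full.

The new ingredient is the second part. We plant a clique next to the input graph and let one extra unit of flow choose between a vertex of the planted clique and a vertex joined to the whole input graph. If only the planted clique can be attacked, the planner avoids it. If both sides can be attacked, the planner has to split the unit evenly. This needs no copies of vertices, no separate scales of flow, and no normalization of flows or scenarios.

\section{Robust flows with an unbounded number of failures}\label{sec:hardness}

\begin{theorem}\label{thm:main}
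{\rflow} is strongly NP-hard. This holds for finding an optimal flow as well as for computing the optimal value, even in acyclic networks with $|\mathcal{P}|\le|E|$ whose capacities take only two values, $1$ and an integer that is at most $|E|$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Clique} in the following form: given a simple graph $G_0$ and an integer $c\ge 6$, decide whether $G_0$ has a clique on $c-1$ vertices. (Smaller cliques can be found by enumeration.) Add a vertex $p$ adjacent to all vertices of $G_0$. Then add a complete graph on $c$ new vertices as a separate component, and let $q$ be one of its vertices. In the resulting graph $G'=(V',E')$,
\begin{itemize}
\item $q$ lies in a $c$-clique,
\item $p$ lies in a $c$-clique if and only if we started with a yes-instance, and
\item no clique contains both $p$ and $q$.
\end{itemize}
Set
$$m:=|E'|,\qquad r:=\binom{c}{2},\qquad k:=m-r+c.$$
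The network $G$ has node set $\{s,t,w\}\cup V'\cup E'$ and the following arcs, shown in Figure~\ref{fig:network}.
\begin{itemize}
\item Each $v\in V'$ has a \emph{vertex arc} $(v,t)$ of capacity $\infty$.
\item Each $e=\{v,v'\}\in E'$ has a \emph{gadget} of four arcs: $(s,e)$ of capacity $\infty$, and $(e,t)$, $(e,v)$, $(e,v')$ of capacity $1$.
\item There are three \emph{switch arcs} $(s,w)$, $(w,p)$, $(w,q)$ of capacity $1$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,>=stealth,
  nd/.style={draw,circle,minimum size=1.7em,inner sep=0pt},
  wide/.style={->,thick},
  narrow/.style={->,thick,dashed}]
\node[nd] (s) at (0,0) {$s$};
\node[nd] (e) at (2.5,1) {$e$};
\node[nd] (w) at (2.5,-1) {$w$};
\node[nd] (v) at (5,1.5) {$v$};
\node[nd] (vv) at (5,0.5) {$v'$};
\node[nd] (p) at (5,-0.5) {$p$};
\node[nd] (q) at (5,-1.5) {$q$};
\node[nd] (t) at (7.5,0) {$t$};
\draw[wide] (s) -- (e);
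\draw[narrow] (e) -- (v);
\draw[narrow] (e) -- (vv);
\draw[narrow] (e) .. controls (4.3,2.9) and (6.8,2.7) .. (t);
\draw[narrow] (s) -- (w);
\draw[narrow] (w) -- (p);
\draw[narrow] (w) -- (q);
\draw[wide] (v) -- (t);
\draw[wide] (vv) -- (t);
\draw[wide] (p) -- (t);
\draw[wide] (q) -- (t);
\end{tikzpicture}
\caption{The switch and the gadget of one edge $e=\{v,v'\}$. Dashed arcs have capacity $1$ and solid arcs have capacity $\infty$. The gadgets of all other edges, including those incident to $p$ or $q$, are omitted.}
\label{fig:network}
\end{figure}

Each edge $e=\{v,v'\}$ gives three \emph{regular} paths, $s$-$e$-$t$, $s$-$e$-$v$-$t$, and $s$-$e$-$v'$-$t$. The only other $s$-$t$-paths are $s$-$w$-$p$-$t$ and $s$-$w$-$q$-$t$, which we call $P_p$ and $P_q$. The capacity constraints say exactly that
$$x(P)\le1\ \text{ for every regular path }P\qquad\text{and}\qquad x(P_p)+x(P_q)\le1.$$
The total flow is thus at most $3m+1$, and we may use this number in place of $\infty$. Since $|\mathcal{P}|=3m+2$ and $|E|=|V'|+4m+3$, the network has the properties stated in the theorem. It can be built in polynomial time.

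We first show that the scenarios destroying the most regular paths come from cliques. For a scenario $S$, let $U(S):=\{v\in V':(v,t)\in S\}$, and let $N(S)$ be the number of regular paths that survive $S$.

\begin{lemma}\label{lem:scenarios}
\leavevmode
\begin{enumerate}
\item[(a)] For every $c$-clique $C$ of $G'$ there is a scenario $S$ with $U(S)=C$ and $N(S)=r$.
\item[(b)] Every scenario $S$ has $N(S)\ge r$. If equality holds, then $U(S)$ is a $c$-clique and $S$ contains no switch arc.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the $c$ vertex arcs of $C$ and the $m-r$ arcs $(s,e)$ with $e\not\subseteq C$. The surviving regular paths are the $r$ paths $s$-$e$-$t$ with $e\subseteq C$.

For (b), let $j:=|U(S)|$, and let $R$ be the set of edges whose gadget contains no arc of $S$. The gadgets are pairwise arc-disjoint, and at most $k-j$ arcs of $S$ lie in gadgets. Hence
\begin{equation}\label{eq:untouched}
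|R|\ \ge\ m-(k-j)\ =\ r+j-c,
\end{equation}
and the inequality is strict if $S$ contains a switch arc. For each $e\in R$, the path $s$-$e$-$t$ survives, and a second path through $e$ survives unless $e\subseteq U(S)$. Therefore
\begin{equation}\label{eq:survivors}
N(S)\ \ge\ |R|+|\{e\in R: e\not\subseteq U(S)\}|.
\end{equation}
Suppose that $j<c$. At most $\binom{j}{2}$ edges lie inside $U(S)$, and $c\ge6$, so
$$N(S)\ \ge\ 2(r+j-c)-\binom{j}{2}\ =\ r+\frac{(c-j)(c+j-5)}{2}\ >\ r.$$
If instead $j\ge c$, then $N(S)\ge|R|\ge r+j-c\ge r$. Thus $N(S)=r$ requires $j=c$, equality in~\eqref{eq:untouched}, and that the last term of~\eqref{eq:survivors} is zero. In that case $S$ contains no switch arc, and the $c$ vertices of $U(S)$ span all $\binom{c}{2}$ edges of $R$, so they form a clique.
\end{proof}

The answer to the \textsc{Clique} instance can now be read off at the switch.

\begin{lemma}\label{lem:switch}
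Let $x^*$ be any optimal flow. If $p$ lies in no $c$-clique, then $x^*(P_q)=0$ and $\robustval(x^*)=r+1$. Otherwise, $x^*(P_q)=\frac12$ and $\robustval(x^*)=r+\frac12$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:scenarios}(a) to the $c$-clique containing $q$. The resulting scenario destroys $P_q$ and all but $r$ regular paths, so
\begin{equation}\label{eq:upper}
\robustval(x^*)\le r+x^*(P_p).
\end{equation}
We compare $x^*$ with a flow $x$ that sends one unit along every regular path. By Lemma~\ref{lem:scenarios}(b), at least $r+1$ units of $x$ survive a scenario $S$ unless $N(S)=r$. Call $S$ \emph{tight} in the latter case. Again by Lemma~\ref{lem:scenarios}(b), a tight scenario destroys $P_v$, for $v\in\{p,q\}$, only if $v$ belongs to the $c$-clique $U(S)$.

Suppose that $p$ lies in no $c$-clique. Then $P_p$ survives every tight scenario, so setting $x(P_p)=1$ and $x(P_q)=0$ gives $\robustval(x)\ge r+1$. By optimality and~\eqref{eq:upper}, we get $x^*(P_p)=1$. Hence $x^*(P_q)=0$ and $\robustval(x^*)=r+1$.

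Now suppose that $p$ lies in a $c$-clique. Lemma~\ref{lem:scenarios}(a) for this clique gives
\begin{equation}\label{eq:upper2}
\robustval(x^*)\le r+x^*(P_q).
\end{equation}
No clique contains both $p$ and $q$, so at least one of $P_p$ and $P_q$ survives each tight scenario. Setting $x(P_p)=x(P_q)=\frac12$ therefore gives $\robustval(x)\ge r+\frac12$. By optimality, \eqref{eq:upper}, and~\eqref{eq:upper2}, both $x^*(P_p)$ and $x^*(P_q)$ are at least $\frac12$. Their sum is at most $1$, so both equal $\frac12$ and $\robustval(x^*)=r+\frac12$.
\end{proof}

By Lemma~\ref{lem:switch}, any optimal flow tells us whether $G_0$ has a clique on $c-1$ vertices, and so does the optimal value. Theorem~\ref{thm:main} follows.
\end{proof}

\section{Conclusion}

{\rflow} is hard even when all paths have at most three arcs and the planner's only real decision is how to divide one unit between two of them. Our reduction needs vertex arcs whose load grows with the degrees of the input graph. It would be interesting to know whether an argument of similar length gives hardness when all capacities are bounded by a constant.

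\end{document}
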